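\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\ev{\operatorname{ev}}
\def\Res{\operatorname{Res}}
\def\dv{\operatorname{div}}
\newcommand{\spn}[1]{\langle #1\rangle}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\begin{document}

\title{Typical Real Ranks on Curves of Arbitrary Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We extend Blekherman's theorem on the typical real ranks of binary forms from the projective line to curves of every genus. Consider a smooth real curve of genus $g$ with real points, embedded by a complete linear system of degree $d$. We show that for large $d$ the typical ranks are exactly the integers from $\lfloor\frac{d-g+2}{2}\rfloor$ to $d-2g$, and that no point has larger real rank. If the real locus has $g+1$ components, this list of typical ranks is valid for all $d\geq 4g+1$, and the threshold is optimal. More generally, if it has $s$ components and $d\geq 4g+1$, then the largest typical rank is at most $d-2g+2\lceil\frac{g+1-s}{2}\rceil$. This bound is attained for all such $g$, $s$ and $d$.
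\end{abstract}
\maketitle

\section{Introduction}

The Waring problem asks for the shortest expression of a form of degree $d$ as a linear combination of $d$-th powers of linear forms. It is one case of a question about a nondegenerate variety $X\subset\PP^N$: the \textit{rank} of a point $f$ is the least number of points of $X$ whose span contains $f$. Over the complex numbers a single rank occurs on a dense open set. For forms this generic rank was found by Alexander and Hirschowitz \cite{AH}, and for every irreducible curve it equals $\lfloor\frac{N+2}{2}\rfloor$ \cite{Lange}.

Over the real numbers only real points of $X$ may be used, and several ranks can occur on sets with nonempty Euclidean interior. These are the \textit{typical ranks}. Blekherman and Teitler proved that the smallest one is the generic rank \cite{BT}, and Bernardi, Blekherman and Ottaviani proved that the typical ranks form an interval \cite{BBO}. What remains is to find the largest typical rank, which we denote by $R$.

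Binary forms of degree $d$ correspond to the rational normal curve. Here Blekherman \cite{Ble} proved the conjecture of Comon and Ottaviani \cite{CO} that the typical ranks run from $\lfloor\frac{d+2}{2}\rfloor$ to $d$. The algebraic boundaries between these ranks were later described by Brambilla and Staglian\`o \cite{BrS}. Now let $X$ be a smooth curve of genus $g$, embedded in $\PP^{d-g}$ by a complete linear system of degree $d$. Complex ranks in this setting were studied by Ballico and Bernardi \cite{BB} and by Comas, who found that the maximal complex rank is $d-2g$ for $d\geq 10g-1$ (see the introduction of \cite{Comas}). For real ranks there is the trivial upper bound $d-g+1$, and a general result of Ballico lowers it to $d-g$ when $g$ is even. Blekherman and Sinn discuss these bounds and construct curves for which the trivial bound is a typical rank \cite{BS}.

In this paper we extend Blekherman's theorem to every genus. Suppose that $X(\RR)$ has $s\geq 1$ connected components. Harnack's inequality says that $s\leq g+1$, and $X$ is an \textit{$M$-curve} if equality holds. We prove that the typical ranks are exactly the integers $m$ with
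\begin{equation}\label{EQ list}
\left\lfloor\frac{d-g+2}{2}\right\rfloor\leq m\leq d-2g
\end{equation}
for every $M$-curve when $d\geq 4g+1$ (Theorem \ref{THM bounds}), and for every curve when $d$ is at least a constant $d_0(X)$ (Theorem \ref{THM large}). For $g=0$ the first statement is Blekherman's theorem, in all degrees. For $d\geq d_0(X)$ we also show that $d-2g$ is the maximal real rank. Moreover, for every curve and every $d\geq 4g+1$ we prove that
\begin{equation}\label{EQ bounds}
d-2g\leq R\leq d-2g+2\left\lceil\frac{g+1-s}{2}\right\rceil .
\end{equation}

Theorem \ref{THM sharp} shows that these results are sharp. Every curve of positive genus has an embedding of degree $4g$ for which \eqref{EQ list} fails, and the upper bound in \eqref{EQ bounds} is attained for all $g$, $s$ and $d\geq 4g+1$. In particular, \eqref{EQ list} holds beyond a degree depending only on $g$ and $s$ if and only if $s=g+1$. Our constant $d_0(X)$ comes from a compactness argument, and we give no estimate for it.

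For large degrees we rely on a theorem of Krasnov and Scheiderer on divisors supported on real points \cite{Sch}. The main new step is Lemma \ref{LEMMA limit}. It combines a maximum-term argument, in the spirit of Wiman--Valiron theory, with standard Fourier analysis. The proof of \eqref{EQ bounds} uses characteristic classes as in the work of Stiefel and Hopf on bilinear maps, together with the classical device of placing one point on each real component, which is also central in \cite{Huisman} and \cite{KS}. The degeneration in Theorem \ref{THM sharp} is close in spirit to the work of Baldi, Kummer and Plaumann \cite{BKP}, who showed that the Krasnov--Scheiderer threshold is in general not bounded in terms of the topology of the curve.

\section{Proofs}

Throughout, $X$ is a smooth, projective, geometrically irreducible real curve of genus $g$, with canonical bundle $\omega$, and $X(\RR)$ has $s\geq1$ components. Line bundles, sections and divisors are real unless stated otherwise. A divisor is \textit{totally real} if it is effective and supported on $X(\RR)$. A nonzero section is \textit{split} if all its zeros are real and simple. The split sections of a line bundle form an open set.

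Let $L$ be a line bundle of degree $d\geq 2g+1$, so that $\dim H^0(L)=d-g+1$. A point $p\in X(\RR)$ gives an evaluation functional $\ev_p\in H^0(L)^*$, defined up to a scalar. The rank of $f\in H^0(L)^*$ is the least number of such functionals having $f$ as a linear combination. Let $C_r$ be the Euclidean closure of the set of functionals of rank at most $r$. The sets of fixed rank are semialgebraic, so $R$ is the least $r$ with $C_r=H^0(L)^*$.

The \textit{span} $\spn Z\subset H^0(L)^*$ of an effective divisor $Z$ is the annihilator of $H^0(L(-Z))$. Equivalently, it is the image of $H^0(L|_Z)^*$. We call $Z$ \textit{independent} if $\dim\spn Z=\deg Z$. This happens exactly when $H^1(L(-Z))=0$, and hence whenever $\deg Z\leq d-2g+1$. The following takes the place of the Apolarity Lemma.

\begin{lemma}\label{LEMMA apolarity}
If $Z$ is an independent totally real divisor of degree $r$, then $\spn Z\subset C_r$. If all totally real divisors of degree $r$ are independent, then $C_r$ is the union of their spans.
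\end{lemma}
\begin{proof}
The restriction maps $H^0(L)\to H^0(L|_{p_1+\dots+p_r})$ form a map of vector bundles on $X(\RR)^r$. Thus the spans form a vector bundle on the open set where the divisor is independent. Tuples of distinct points are dense, and for them the span is generated by the $\ev_{p_i}$. This proves the first claim. The second follows because $X(\RR)^r$ is compact, so that the union of the spans is closed.
\end{proof}

We will use two known results. The first combines \cite[Theorem 2]{BT}, \cite[Theorem 1.1]{BBO} and the value of the generic rank for curves.

\begin{theorem}\label{THM interval}
The typical ranks are exactly the integers $m$ with $\lfloor\frac{d-g+2}{2}\rfloor\leq m\leq R$.
\end{theorem}

The second is due to Krasnov and Scheiderer \cite[Corollary 2.10]{Sch}. For the version with simple zeros stated here, see \cite[Section 1]{LMP}, where it is credited to Bardet.

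\begin{theorem}\label{THM split}
There is an integer $e_0\geq 2g+2$, depending on $X$, such that every line bundle of degree at least $e_0$ has a split section.
\end{theorem}

We begin with a criterion for a rank bound to hold on a whole neighborhood. We say that $\lambda\in H^0(L|_Z)^*$ has \textit{full order} at a point $p$ of $Z$ if it does not factor through $H^0(L|_{Z-p})$.

\begin{lemma}\label{LEMMA open}
Let $Z$ be totally real of degree $r$, and let $f\in H^0(L)^*$ be the image of $\lambda\in H^0(L|_Z)^*$. Let $Y$ be the reduced divisor of points at which $\lambda$ has full order. If $H^0(L(-Z-Y))=0$, then all functionals in a neighborhood of $f$ have rank at most $r$.
\end{lemma}
\begin{proof}
Write $Z=\sum m_pp$. Near each $p$ choose a holomorphic coordinate $x$ centered at $p$ and a trivialization of $L$, both compatible with conjugation. Then $\lambda(u)=\sum_p\Res_p(q^0_p\,u\,x^{-m_p}dx)$ for real polynomials $q^0_p$ of degree less than $m_p$, and $p\in Y$ if and only if $q^0_p(0)\neq0$. For real polynomials $q_p$ of degree less than $m_p$ and small real numbers $t_p,\epsilon$, set
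$$\Phi_\epsilon(q,t)(u)=\sum_p\frac{1}{2\pi i}\oint\frac{q_p\,u\,dx}{\prod_{j=1}^{m_p}(x-t_p-j\epsilon)},$$
where the integrals are over fixed small circles. This depends smoothly on $(\epsilon,q,t)$, and $\Phi_0(q^0,0)=f$. For $\epsilon\neq0$ all poles are real and simple, so $\Phi_\epsilon(q,t)$ has rank at most $r$.

At $(q^0,0)$ the derivatives of $\Phi_0$ in $q$ generate $\spn Z$. The derivative in $t_p$ is the functional $u\mapsto m_p\Res_p(q_p^0\,u\,x^{-m_p-1}dx)$. Hence the image of the differential is $\spn{Z+Y}=H^0(L)^*$. By the implicit function theorem, a fixed neighborhood of $f$ lies in the image of $\Phi_\epsilon$ for all small $\epsilon$.
\end{proof}

\begin{theorem}\label{THM bounds}
Let $d\geq4g+1$ and $b=\lceil\frac{g+1-s}{2}\rceil$. Then $d-2g\leq R\leq d-2g+2b$. In particular, if $X$ is an $M$-curve, then the typical ranks are exactly the integers $m$ with $\lfloor\frac{d-g+2}{2}\rfloor\leq m\leq d-2g$.
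\end{theorem}
\begin{proof}
Let $W=z+\bar z$ with $z$ nonreal. If $Z$ is totally real of degree $d-2g-1$, then $Z+W$ is independent, and so $\spn Z\cap\spn W=0$. By Lemma \ref{LEMMA apolarity}, no nonzero element of $\spn W$ lies in $C_{d-2g-1}$. This proves the lower bound.

For the upper bound put $r=d-2g+2b$ and $k=g+1-2b$. Then $r+k=\dim H^0(L)$, and $k$ equals $s$ or $s-1$. There is nothing to prove if $k=0$, so let $k\geq1$. Let $S_1,\dots,S_s$ be the components of $X(\RR)$. The restriction of a line bundle to the circle $S_i$ is a M\"obius band exactly when its divisors have odd degree on $S_i$. We then call the bundle \textit{odd} on $S_i$.

We claim that there is a reduced totally real divisor $Z_0$ of degree $r-k$ such that $L(-Z_0)$ is odd on $S_1,\dots,S_k$. Let $\nu\leq k$ be the number of these components on which $L$ is not odd. We have
$$r-k=d-g+1-2k\geq 3g+2-2k.$$
If $k=s-1$, then $k\leq g$ and $r-k\geq\nu$. We put one point on each of the $\nu$ components and all other points on $S_s$. If $k=s$, then $r-k\geq k-1\geq\nu-1$. In this case $d\equiv s-\nu$ and $s\equiv g+1$ modulo $2$, so $r-k\equiv\nu$. Thus $r-k-\nu$ is even and nonnegative. We put one point on each of the $\nu$ components and all other points on $S_1$. This proves the claim. By moving the points within their components, we also arrange that no nonzero holomorphic differential vanishes at $g$ of them.

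For $t=(p_1,\dots,p_k)$ in the torus $T=S_1\times\dots\times S_k$, let $Z_t=Z_0+p_1+\dots+p_k$. This is a totally real divisor of degree $r$.

First suppose that every $Z_t$ is independent. The spaces $H^0(L(-Z_t))$ then form a vector bundle $E$ of rank $k$ on $T$, with exact sequences
$$0\to E_t\to H^0(L(-Z_0))\to\bigoplus_{i=1}^kL(-Z_0)|_{p_i}\to0.$$
Let $\alpha_1,\dots,\alpha_k$ be the standard generators of $H^1(T,\ZZ/2)$. Since $\alpha_i^2=0$, the total Stiefel--Whitney class of $E$ is $\prod(1+\alpha_i)^{-1}=\prod(1+\alpha_i)$. Its top term is nonzero, so every continuous section of $E^*$ has a zero. Each $f\in H^0(L)^*$ restricts to such a section. Hence $f\in\spn{Z_t}$ for some $t$, and $f\in C_r$ by Lemma \ref{LEMMA apolarity}.

Now suppose that some $Z_t$ is dependent. By Serre duality, $\omega\otimes L^{-1}$ has a nonzero rational section $\theta$ whose pole divisor $Z$ satisfies $Z\leq Z_t$. The functional $\lambda(u)=\sum_{p\in Z}\Res_p(u\theta)$ on $H^0(L|_Z)$ has full order at every point of the support $Y$ of $Z$. Its image in $H^0(L)^*$ is zero by the residue theorem. Since $\deg Z\geq d-2g+2$, the set $Y$ contains at least $d-2g+2-k\geq g$ points of $Z_0$. If $u\in H^0(L(-Z-Y))$, then $u\theta$ is a holomorphic differential vanishing on $Y$, and so $u=0$. By Lemma \ref{LEMMA open}, all functionals near $0$ have rank at most $\deg Z\leq r$. By scaling, the same holds for all functionals.

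In both cases $R\leq r$. For an $M$-curve we have $b=0$, and we apply Theorem \ref{THM interval}.
\end{proof}

We now turn to arbitrary curves in large degree. Fix a line bundle $A$ of degree at least $e_0+2$. The next lemma treats points on secant and tangent lines, uniformly in the line.

\begin{lemma}\label{LEMMA chord}
There is an integer $e_1>4g$, depending on $X$, with the following property. Let $d\geq e_1$, let $W$ be an effective divisor of degree $2$, and let $f\in\spn W$ be nonzero and outside $\spn p$ for each real point $p$ of $W$. Then $f$ is a linear combination, with nonzero coefficients, of evaluations at $d-2g$ distinct real points. Moreover, $f$ is an interior point of $C_{d-2g}$.
\end{lemma}
\begin{proof}
Call a line bundle $M$ \textit{flexible at $W$} if every nonzero element of the plane $H^0(M|_W)$ is the restriction of a split section. We first show that all bundles of sufficiently large degree are flexible at all $W$.

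If $\deg M'\geq e_0$, then $M'$ has a split section with no zero on $W$. Since $M'(-W)$ has no base points, we can move the zeros of any such section off a given finite set, keeping it split and keeping its restriction to $W$. It follows that if $M$ is flexible at $W$, then so is $M\otimes M'$.

Suppose that $W$ is totally real. Applying Theorem \ref{THM split} to $A(-W)$, we find $\sigma\in H^0(A)$ whose divisor is $W$ plus distinct real points outside $W$. Let $\tau\in H^0(A)$ have a prescribed nonzero restriction to $W$. Then $\epsilon^{-1}(\sigma+\epsilon\tau)$ has the same restriction. If $W$ is reduced, this section is split for small $\epsilon\neq0$. If $W=2p$ and $\tau(p)\neq0$, it is split for small $\epsilon$ of the appropriate sign. If $W=2p$ and $\tau(p)=0$, then for small $\epsilon\neq 0$ it has a simple zero at $p$ and one other zero nearby, which must be real. Thus $A$ is flexible at $W$.

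Suppose that $W=z+\bar z$ with $z$ nonreal. Evaluation at $z$ is a surjective real linear map $H^0(A)\to\CC$, so the values of split sections contain an open sector. For large $j$, every nonzero complex number is a product of $j$ such values. We can make the zeros of the factors disjoint as above, so $A^j$ is flexible at $W$.

The real effective divisors of degree $2$ form a compact space, over which restriction from $H^0(A^j)$ is a surjective map of vector bundles. Split sections form an open set stable under nonzero scalars, and the unit circle in each fiber is compact. Hence the set of $W$ at which $A^j$ is flexible is open. These sets increase with $j$ and cover the space, so a single $A^j$ is flexible at all $W$. The same then holds for every bundle of degree at least $j\deg A+e_0$.

Now let $M=L\otimes\omega^{-1}(-W)$, which has degree $d-2g$. Taking the sum $\Res_W$ of the residues at the points of $W$ gives a perfect pairing between $H^0(L|_W)$ and $H^0(M^{-1}|_W)$. Thus $f(u)=\Res_W(u\eta)$ for some $\eta\in H^0(M^{-1}|_W)$, and the hypothesis on $f$ says that $\eta$ vanishes at no point of $W$. For large $d$ there is a split section $\sigma$ of $M$ with $\sigma|_W=\eta^{-1}$. Let $Z=\dv\sigma$. The residue theorem gives
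$$f(u)=\Res_W(u/\sigma)=-\sum_{p\in Z}\Res_p(u/\sigma),$$
and each term on the right is a nonzero multiple of $\ev_p(u)$. Finally, $L(-2Z)$ has degree $4g-d<0$, so Lemma \ref{LEMMA open} applies with $Y=Z$.
\end{proof}

For $\sigma\in H^0(M)$ and $f\in H^0(L\otimes M)^*$, define the \textit{contraction} $\sigma\circ f\in H^0(L)^*$ by $(\sigma\circ f)(u)=f(\sigma u)$. For binary forms this is the action of a differential operator. Call a nonzero functional \textit{elementary} if it lies in $\spn q$ for a real point $q$, or in $\spn{z+\bar z}$ for a nonreal point $z$. We show that repeated contraction by split sections produces an elementary functional in the limit.

\begin{lemma}\label{LEMMA limit}
Let $M$ be a line bundle of degree $0$ or $-1$, and let $V_m=H^0(M\otimes A^m)$. For $m\geq1$ let $\Gamma_m\subset V_m^*$ be a closed set, stable under real scalars and containing a nonzero element. Suppose that $\sigma\circ\Gamma_{m+j}\subset\Gamma_m$ for all $m,j\geq1$ and all split sections $\sigma$ of $A^j$. Then every $\Gamma_m$ contains an elementary functional.
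\end{lemma}
\begin{proof}
The contraction of an elementary functional by a general split section of $A$ is elementary. It therefore suffices to prove the claim for arbitrarily large $m$.

Choose a basis of $H^0(A)$ so close to one split section that its members and their pairwise sums are all split. List the members and the sums as $\sigma_0,\dots,\sigma_n$. The functions $y_i=\sigma_i/\sigma_0$, for $1\leq i\leq n$, embed $X^\circ=\{\sigma_0\neq0\}$ as a closed curve in affine $n$-space. For $z\in X^\circ(\CC)$, the numbers $|y_i(z)|$ determine the Gram matrix of the values of the basis, viewed as vectors in $\CC=\RR^2$ and normalized by $\sigma_0(z)=1$. An orthogonal map of $\CC$ fixing $1$ is the identity or conjugation. Therefore the numbers $|y_i(z)|$ determine $z$ up to conjugation.

First suppose that for infinitely many $m$ there are $i$ and a nonzero $f\in\Gamma_m$ with $\sigma_i\circ f=0$. Then $f$ is a combination of evaluations at the zeros of $\sigma_i$. Let $q$ be a zero with nonzero coefficient. Since $A(q)$ has no base points, some $\tau\in H^0(A^2)$ vanishes at all other zeros of $\sigma_i$ but not at $q$. Choose a split section $\sigma$ of $A^2$ divisible by $\sigma_i$. For small $\epsilon\neq0$, the functional $(\sigma+\epsilon\tau)\circ f=\epsilon\,\tau\circ f$ lies in $\Gamma_{m-2}$ and is a nonzero multiple of $\ev_q$, as required.

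Otherwise, fix any $m\geq2$ so large that no $\sigma_i$ annihilates a nonzero element of $\Gamma_{m'}$ for any $m'>m$. Choose norms on $V_m^*$ and $V_{m+1}^*$. By compactness there is a constant $\kappa$ with
\begin{equation}\label{EQ ratio}
\|\sigma_i\circ h\|\leq e^\kappa\|\sigma_j\circ h\|\qquad\text{for all $h\in\Gamma_{m+1}$ and all $i,j$.}
\end{equation}
For each $N\geq 1$ pick a nonzero $F_N\in\Gamma_{m+(n+1)N}$. For $\alpha\in\ZZ^n$ with $\sum|\alpha_i|\leq N$, put
$$v_N(\alpha)=\sigma_0^{N-\alpha_1-\dots-\alpha_n}\sigma_1^{N+\alpha_1}\cdots\sigma_n^{N+\alpha_n}\circ F_N.$$
Contracting by one factor at a time, we see that $v_N(\alpha)$ is a nonzero element of $\Gamma_m$. Let $\delta_i$ be the $i$-th unit vector. When both are defined, $v_N(\alpha)$ and $v_N(\alpha+\delta_i)$ have the form $\sigma_0\circ h$ and $\sigma_i\circ h$ with $h\in\Gamma_{m+1}$. Thus \eqref{EQ ratio} gives
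$$\log\|v_N(\alpha)\|\leq\log\|v_N(0)\|+\kappa\sum|\alpha_i|.$$

Let $\beta_N$ maximize $\log\|v_N(\alpha)\|-N^{-1/2}|\alpha|^2$, where $|\alpha|$ is the Euclidean norm. Comparison with $\alpha=0$ shows that $|\beta_N|=O(\sqrt N)$. Hence for fixed $\gamma\in\ZZ^n$ and large $N$ the vector $v_N(\beta_N+\gamma)$ is defined, and
$$\log\frac{\|v_N(\beta_N+\gamma)\|}{\|v_N(\beta_N)\|}\leq N^{-1/2}\left(2\beta_N\cdot\gamma+|\gamma|^2\right).$$
Pass to a subsequence along which $2N^{-1/2}\beta_N$ tends to some $\rho\in\RR^n$ and, for every $\gamma$, the vector $v_N(\beta_N+\gamma)/\|v_N(\beta_N)\|$ tends to some $v(\gamma)\in\Gamma_m$. Then
$$\|v(0)\|=1\qquad\text{and}\qquad\|v(\gamma)\|\leq e^{\rho\cdot\gamma}\quad\text{for all }\gamma\in\ZZ^n.$$

Any bounded function on $\ZZ^n$ is the sequence of Fourier coefficients of a distribution. So there is a distribution $\mu$ on the torus $\{y\in\CC^n: |y_i|=e^{\rho_i}\}$, with values in $V_m^*\otimes\CC$, such that $\mu(y^\gamma)=v(\gamma)$. Let $G=\sum c_\alpha y^\alpha$ be a real polynomial vanishing on $X^\circ$. The definition of $v_N$ gives $\sum c_\alpha v(\gamma+\alpha)=0$ for all $\gamma$, which means that $G\mu=0$. Thus $\mu$ is supported on the intersection of the torus with $X^\circ(\CC)$. By our choice of the $\sigma_i$, this is one real point or one conjugate pair.

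It follows that $\mu$ is a finite combination of point masses and their derivatives. No derivatives occur. Indeed, multiplying $\mu$ by a polynomial isolates one point of the support without changing the order there, and it keeps the Fourier coefficients bounded. These coefficients are then a unimodular character times a polynomial in $\gamma$, and a bounded polynomial is constant. Therefore
$$v(\gamma)=\sum_\zeta y(\zeta)^\gamma\,v_\zeta,$$
where $\zeta$ runs over the support and $v_\zeta\in V_m^*\otimes\CC$.

The definition of $v_N$ also gives $v(\gamma+\delta_i)(\sigma_0u)=v(\gamma)(\sigma_iu)$ for $u\in V_{m-1}$. By independence of characters, $v_\zeta$ annihilates $(\sigma_i-y_i(\zeta)\sigma_0)V_{m-1}$ for all $i$. Over $\CC$, the sections $\sigma_i-y_i(\zeta)\sigma_0$ span $H^0(A(-\zeta))$. By Mumford's theorem \cite[Theorem 6]{Mum}, the multiplication map $H^0(L_1)\otimes H^0(L_2)\to H^0(L_1\otimes L_2)$ is surjective when $\deg L_1\geq2g+1$ and $\deg L_2\geq2g$. Hence $v_\zeta$ annihilates $H^0(M\otimes A^m(-\zeta))$, so it is a multiple of evaluation at $\zeta$. We conclude that $v(0)\in\Gamma_m$ is elementary.
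\end{proof}

\begin{theorem}\label{THM large}
There is an integer $d_0$, depending only on $X$, such that for every line bundle of degree $d\geq d_0$ the typical ranks are exactly the integers $m$ with $\lfloor\frac{d-g+2}{2}\rfloor\leq m\leq d-2g$, and every functional has rank at most $d-2g$.
\end{theorem}
\begin{proof}
Let $B(L)$ be the complement of $C_{d-2g}$ in $H^0(L)^*$. It does not contain $0$. If $\sigma$ is a split section of $M$, then $\sigma\circ f\in\spn Z$ implies $f\in\spn{Z+\dv\sigma}$. Lemma \ref{LEMMA apolarity} therefore gives
\begin{equation}\label{EQ contract}
\sigma\circ B(L\otimes M)\subset B(L).
\end{equation}

We claim that $B(A^m)$ is empty for some $m\geq 1$. Suppose not, and let $\Gamma_m$ be the closure of $B(A^m)$. By \eqref{EQ contract} and Lemma \ref{LEMMA limit}, each $\Gamma_m$ contains an elementary functional. For large $m$, Lemma \ref{LEMMA chord} excludes conjugate pairs, so $\ev_p\in\Gamma_m$ for some real $p$. The sets $\{p\in X(\RR):\ev_p\in\Gamma_m\}$ are compact and decrease with $m$. We may thus fix one point $p$ with $\ev_p\in\Gamma_m$ for all $m$.

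Let $\Gamma'_m$ be the set of elements of
$$H^0(A^m(-p))^*=H^0(A^m)^*/\spn p$$
all of whose lifts lie in $\Gamma_m$. It is closed and stable under real scalars. A split section $\sigma$ of $A^j$ with $\sigma(p)\neq0$ maps each coset of $\spn p$ onto a coset of $\spn p$, so $\sigma\circ\Gamma'_{m+j}\subset\Gamma'_m$. By continuity the same holds for all split $\sigma$.

We show that $\Gamma'_m$ has a nonzero element. Take $f_N\in B(A^{m+1})$ tending to $\ev_p$, a split section $\sigma$ of $A$ with $\sigma(p)=0$, and $\tau\in H^0(A)$ with $\tau(p)\neq0$. Then $\sigma\circ f_N$ tends to $0$, while $a_N=\tau\circ f_N$ tends to a generator $a$ of $\spn p$. Fix an inner product and choose $t_N\in\RR$ so that $h_N=(\sigma+t_N\tau)\circ f_N$ is orthogonal to $a_N$. Both $t_N$ and $h_N$ tend to $0$. For large $N$ we have $h_N\in B(A^m)$ by \eqref{EQ contract}, and in particular $h_N\neq0$. Along a subsequence, $h_N/\|h_N\|$ tends to a unit vector $h$ orthogonal to $a$. For any fixed $t\in\RR$ and all large $N$, \eqref{EQ contract} gives
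$$\frac{h_N}{\|h_N\|}+ta_N=\frac{1}{\|h_N\|}\bigl(\sigma+(t_N+t\|h_N\|)\tau\bigr)\circ f_N\in B(A^m).$$
Hence $h+\spn p\subset\Gamma_m$, and the class of $h$ is a nonzero element of $\Gamma'_m$.

By Lemma \ref{LEMMA limit} with $M=\OO(-p)$, each $\Gamma'_m$ contains an elementary functional. If it comes from a conjugate pair $z+\bar z$, then it has a nonzero lift in $\spn{z+\bar z}$. If it comes from a real point $q$, possibly equal to $p$, then its lifts form an affine line in the plane $\spn{p+q}$. This line misses $\spn p$ and meets $\spn q$ at most once. In either case $\Gamma_m$ contains a functional to which Lemma \ref{LEMMA chord} applies when $m$ is large. Such a functional has a neighborhood disjoint from $B(A^m)$. This contradiction proves the claim.

By \eqref{EQ contract} and Theorem \ref{THM split}, there is now $d_1\geq4g+1$ such that $B(L)$ is empty whenever $\deg L\geq d_1$. Together with Theorems \ref{THM interval} and \ref{THM bounds}, this gives the list of typical ranks.

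It remains to bound the rank of an arbitrary $f\in H^0(L)^*$. Let $d\geq d_0=d_1+2g+e_1$, and let $Z_0$ consist of $2g+e_1$ distinct real points. The set $B(L(-Z_0))$ is empty. Applying Lemma \ref{LEMMA apolarity} to the restriction of $f$ to $H^0(L(-Z_0))$, we find a totally real divisor $Z\geq Z_0$ of degree $d-2g$ with $f\in\spn Z$. Since $Z$ is independent, $f$ comes from a unique $\lambda\in H^0(L|_Z)^*$. Let $Z'\leq Z$ be the smallest divisor through which $\lambda$ factors.

If $\deg(Z-Z')<e_1$, then $\lambda$ has full order at more than $2g=\deg L(-Z)$ points of $Z$, and Lemma \ref{LEMMA open} finishes the proof. If $\deg Z'\leq1$, then $f$ has rank at most $1$. In the remaining case write $Z'=Z''+W$ with $Z''$ and $W$ effective and $\deg W=2$. Then $\deg L(-Z'')\geq e_1$, and by minimality of $Z'$ we may apply Lemma \ref{LEMMA chord} to the restriction of $f$ to $H^0(L(-Z''))$. This restriction is a combination, with nonzero coefficients, of evaluations at the points of a reduced totally real divisor $Z_1$ of degree $d-\deg Z''-2g>2g$. These evaluations are linearly independent. Thus $f$ lies in $\spn{Z''+Z_1}$, but not in $\spn{Z''+Z_1-q}$ for any $q\in Z_1$. Lemma \ref{LEMMA open}, applied to $Z''+Z_1$, shows that $f$ has rank at most $d-2g$.
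\end{proof}

Finally we show that neither the degree threshold nor the upper bound in Theorem \ref{THM bounds} can be improved.

\begin{theorem}\label{THM sharp}
Let $g\geq1$.
\begin{enumerate}
\item Every curve $X$ of genus $g$ has a line bundle of degree $d=4g$ with $R>d-2g$.
\item For all $1\leq s\leq g$ and $d\geq2g+1$, there are a curve of genus $g$ with $s$ real components and a line bundle of degree $d$ on it with $R\geq d-2g+2\lceil\frac{g+1-s}{2}\rceil$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $W=z+\bar z$ with $z$ nonreal, and let $L=\omega(W)^2$. We have $H^0(\omega(W))=H^0(\omega)\oplus\RR\eta$, where $\eta$ has simple poles at $z$ and $\bar z$. Choose $f\in\spn W$ with $f(\eta^2)\neq0$, and suppose that $f\in\spn Z$ for a totally real $Z$ of degree $2g$. Then $Z+W$ is dependent, which forces $L(-Z-W)\cong\omega$. So $Z$ is the divisor of a section $\sigma$ of $\omega(W)$. Since $Z$ misses $W$, the coefficient $t$ of $\eta$ in $\sigma$ is nonzero. But then $\sigma^2\in H^0(L(-Z))$ and $f(\sigma^2)=t^2f(\eta^2)\neq0$, a contradiction. By Lemma \ref{LEMMA apolarity}, $f\notin C_{2g}$.

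(2) Put $a=g+1-s$ and $b=\lceil a/2\rceil$. Let $h$ be a real polynomial of degree $2s-1$ with distinct real roots and $h(0)=-1$. For $\epsilon>0$ consider the smooth projective curves with affine equations
$$X_\epsilon:\ y^2=h(\epsilon x)(x^{2a}+1),\qquad\qquad X_0:\ y^2=-(x^{2a}+1).$$
The curve $X_\epsilon$ has genus $g$, has $s$ real components, and has a single point $\infty$ at infinity. The curve $X_0$ has genus $a-1$ and no real points. Let $I$ be the sum of its two conjugate points at infinity. Let $\rho$ be the least absolute value of a root of $h$. The map $(x,y)\mapsto(x,y\sqrt{-h(\epsilon x)})$ identifies the regions $|x|<\rho/\epsilon$ of $X_0$ and $X_\epsilon$, holomorphically and compatibly with conjugation. We use it to regard affine points of $X_0$ as points of $X_\epsilon$ for small $\epsilon$.

Let $D$ be a sum of $a$ general conjugate pairs on $X_0$, and let $D'=D-(a-b+1)I$. Then $\deg D'=2b-2\leq a-1$. Conjugate pairs are Zariski dense in $X_0\times X_0$, so $D'$ lies in a general divisor class of degree at most the genus. Hence $\dim H^0(\OO(D'))\leq1$. We can therefore choose an affine point $w$ outside $D$ and a nonzero $c\in\CC$ such that
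\begin{equation}\label{EQ phase}
\varphi(w)\notin\RR c\qquad\text{for every nonzero real }\varphi\in H^0(\OO(D')).
\end{equation}
On $X_\epsilon$ let $W=w+\bar w$ and $L=\omega(W-D+j\infty)$, with $j$ chosen so that $\deg L=d$. Define $f\in H^0(L)^*$ by $f(u)=\operatorname{Re}(c\Res_wu)$. We claim that, for small $\epsilon$, every totally real divisor $Z$ of degree $d-2g+2b-1$ is independent and satisfies $f\notin\spn Z$. By Lemma \ref{LEMMA apolarity} this proves (2).

Suppose that for a sequence $\epsilon\to0$ some $Z=Z_\epsilon$ violates the claim. The bundle $M=\OO(D+Z-j\infty)$ has degree $2b-1$, and $L(-Z)=\omega(W)\otimes M^{-1}$. By Serre duality we have an exact sequence
$$0\to H^1(L(-Z))^*\to H^0(M)\to H^0(M|_W)\to H^0(L(-Z))^*,$$
whose last map is the residue pairing. If $Z$ is dependent, we get a nonzero real function $\varphi_\epsilon\in H^0(M)$ with $\varphi_\epsilon(w)=0$. If $f\in\spn Z$, we get one with $\varphi_\epsilon(w)=c$. In both cases $\varphi_\epsilon(w)\in\RR c$.

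Let $P_\epsilon(x)=\prod(1-x/x(p))$, the product being over the affine points $p$ of $Z$ with multiplicity. Since $|x(p)|\geq\rho/\epsilon$, we have $P_\epsilon\to1$. Let $Q(x)$ be a fixed nonzero real polynomial vanishing on $D$. The function $P_\epsilon Q\varphi_\epsilon$ has no affine poles, and its pole at $\infty$ has bounded order. So it equals $F_\epsilon(x)+G_\epsilon(x)y$ for real polynomials of bounded degree. After rescaling $\varphi_\epsilon$ by real numbers and passing to a subsequence, $(F_\epsilon,G_\epsilon)$ tends to a nonzero pair $(F,G)$. Then $\varphi_\epsilon$ tends to the nonzero real function $\varphi=(F+Gy)/Q$, locally uniformly on the affine part of $X_0$ away from $D$. By the maximum principle, the convergence extends across $D$ if we view these functions as sections of $\OO(D)$.

By Hurwitz's theorem, $\varphi$ has at most $\deg M=2b-1$ affine zeros as a section of $\OO(D)$. They come in conjugate pairs, so there are at most $2b-2$. Since $\deg D=2a$, the function $\varphi$ vanishes to order at least $a-b+1$ at each of the two conjugate points of $I$. Thus $\varphi\in H^0(\OO(D'))$. But $\varphi(w)\in\RR c$, which contradicts \eqref{EQ phase}.
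\end{proof}

\end{document}
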